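\documentclass[11pt,a4paper,fleqn]{scrartcl}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definiz}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{\mathcal H^{n}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{On the maximizers of the first eigenvalue of the $p$-Laplacian with negative Robin parameter for $p$ close to $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract}. We consider, for $\beta<0$, the maximization of
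\[
\lambda(\Omega,p,\beta)=\min_{u\in W^{1,p}(\Omega)\setminus\{0\}}
\frac{\int_\Omega|\nabla u|^p+\beta\int_{\de\Omega}|u|^p}{\int_\Omega|u|^p}
\]
among all bounded Lipschitz open sets of $\R^N$ with the volume of a ball of radius $R$. For every $N\ge2$ and every $p>1$ close enough to $1$, we show that the ball is a maximizer if and only if $\beta\ge\beta_*$, where $\beta_*$ is the first value at which a spherical shell ties with the ball, and
\[
\beta_*=-1-(p-1)\log\frac1{(p-1)R}+o(p-1)\qquad\text{as }p\to1^+.
\]
For $\beta>\beta_*$ the ball is the only maximizer. On an interval below $\beta_*$, maximizers exist and all of them are spherical shells.
\end{abstract}

\tableofcontents

\section{Introduction}
Given a bounded Lipschitz open set $\Omega\subset\R^N$, $N\ge2$, an exponent $p>1$ and a real number $\beta$, let
\begin{equation}\label{eig}
\lambda(\Omega,p,\beta)=\min_{u\in W^{1,p}(\Omega)\setminus\{0\}}
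\frac{\displaystyle\int_\Omega|\nabla u|^p+\beta\int_{\de\Omega}|u|^p}{\displaystyle\int_\Omega|u|^p}.
\end{equation}
This is the first eigenvalue of the Robin problem
\[
\begin{cases}
-\Delta_pu=\lambda|u|^{p-2}u&\text{in }\Omega,\\
|\nabla u|^{p-2}\de_\nu u+\beta|u|^{p-2}u=0&\text{on }\de\Omega.
\end{cases}
\]
Let $\Omega^\#$ be the ball with the same volume as $\Omega$, and $R^\#$ its radius. For $\beta>0$ the ball has the smallest eigenvalue (see \cite{bo,da,bd}). For $\beta<0$ the question is whether
\begin{equation}\label{rfk}
\lambda(\Omega,p,\beta)\le\lambda(\Omega^\#,p,\beta),
\end{equation}
as Bareket \cite{ba} conjectured for $p=N=2$.

\smallskip
For $p=2$, inequality \eqref{rfk} holds for sets close to the ball \cite{fnt}. Freitas and Krej\v ci\v r\'ik \cite{fk} showed that spherical shells violate it for large $|\beta|$, and that it holds in the plane for small $|\beta|$. The counterexample was extended to every $p>1$ in \cite{kp}. Antunes, Freitas and Krej\v ci\v r\'ik \cite{afk} then conjectured that the maximizer is a ball up to a critical parameter and a shell beyond it. Weak coupling in all dimensions was treated in \cite{gkp} for convex sets, and in \cite{nine} for all Lipschitz sets with $|\beta|R^\#\le1/10$. The latter result follows from the optimality of the ball at fixed perimeter \cite{nine,zh}. In the plane, Dai, Sun and Zhang \cite{dsz} found the exact threshold, at which an annulus ties with the disk, by a computer-assisted argument. These recent papers concern $p=2$, and they do not give the exact range of \eqref{rfk} when $N\ge3$.

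\smallskip
In the limit $p\to1^+$, Della Pietra, Nitsch, Oliva and Trombetti \cite{dnot} proved that, for smooth $\Omega$ and $-1<\beta<0$, the eigenvalue converges to the minimum $\Lambda(\Omega,\beta)$ of the corresponding quotient in $BV(\Omega)$, and that
\begin{equation}\label{limit}
\Lambda(\Omega,\beta)\le\Lambda(\Omega^\#,\beta).
\end{equation}
The convergence is for fixed $\Omega$, so this does not identify the maximizers for any $p>1$. Moreover, the limit quotient is unbounded below for $\beta<-1$, and the shells do not appear.

\medskip
Here we prove that the ball is optimal before passing to the limit, and we find the exact range in which this happens. The relevant scale-invariant quantity is
\begin{equation}\label{t}
t=(p-1)\,|\beta|^{\frac1{p-1}}R^\#.
\end{equation}
For every $N\ge2$ there are $p_0>1$ and $\tau_1>1$ such that, for $1<p<p_0$ and $t\le\tau_1$, maximizers exist and each of them is a ball or a spherical shell (Theorem \ref{radial}). For these $p$, inequality \eqref{rfk} holds for all $\Omega$ if and only if $t\le\tau_*(N,p)$, where $\tau_*<\tau_1$ and $\tau_*\to1$ as $p\to1^+$ (Theorem \ref{main}). Thus the transition conjectured in \cite{afk} for the Laplacian does occur, in every dimension, for the $p$-Laplacian with $p$ close to $1$. The range of the ball contains the whole interval $-1\le\beta<0$ when $p$ is close to $1$, and \eqref{limit} is recovered in the limit (Corollary \ref{cor}). We do not identify the maximizers for $t>\tau_1$ or for $p\ge p_0$ (see Remark \ref{open}).

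\medskip
Our test functions depend on the distance from the boundary of an auxiliary set. Functions of the distance go back to \cite{pw} and were used for this problem in \cite{fk,bfnt}. The idea of measuring the distance from an enclosure of $\Omega$ is taken from \cite{nine,zh}. Instead of their minimizing hull we use a penalized perimeter minimizer, as in the selection principle of \cite{cl,afm}, so that Fuglede's estimates \cite{fu} apply. Two further ingredients are needed to reach the threshold. We mix the distance with a small multiple of $|x|$, which compensates for the passage from a perimeter constraint to a volume constraint. We also attach a second test function to the hole of $\Omega$, without assuming anything on its shape or position.

\medskip
Section \ref{s_pre} fixes the notation and collects facts on nearly spherical sets, and Section \ref{s_rad} treats balls and shells. The test functions are built in Section \ref{s_test}. We prove the isoperimetric inequality in Section \ref{s_iso} and determine the critical parameter in Section \ref{s_crit}.

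\section{Notations and preliminaries}\label{s_pre}
The set $\Omega$ is always bounded, open and Lipschitz, but not necessarily connected. We write $n=N-1$, $\hat x=x/|x|$ and $\omega_N=|B_1|$. For a set $Z$ of finite perimeter, $P(Z)$ is its perimeter and $\de^*Z$ its reduced boundary. Boundary integrals are taken with respect to $\Hn$. The isoperimetric inequality reads $P(Z)\ge I(|Z|)$, with $I(v)=N\omega_N^{1/N}v^{n/N}$. Since $I$ is concave,
\begin{equation}\label{conc}
\frac n\varrho\,(|B_\varrho|-v)\le P(B_\varrho)-I(v)\le\frac N\varrho\,(|B_\varrho|-v),\qquad 0\le v\le|B_\varrho|.
\end{equation}

\subsection{A normalization}
For $\beta<0$ set
\[
q=\frac p{p-1},\qquad \tau=(p-1)|\beta|^{\frac1{p-1}},\qquad m(\Omega,\tau)=\frac{\lambda(\Omega,p,\beta)}\beta .
\]
Maximizing $\lambda$ means minimizing $m$. For a positive Lipschitz function $w$ define
\begin{gather}
L(w)=\frac{|\nabla w^{1/p}|^p}{|\beta|}=\max_{y\ge0}\big(y|\nabla w|-\tau y^qw\big)\ge|\nabla w|-\tau w,\label{L}\\
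Q_\mu(Z,w)=\int_{\de^*Z}w-\int_Z\big(\mu w+L(w)\big).\notag
\end{gather}
By \eqref{eig} and density, $m(\Omega,\tau)\le\mu$ if and only if $Q_\mu(\Omega,w)\le0$ for every such $w$. If in addition $Q_\mu(\Omega,w)=0$, then $w^{1/p}$ is a first eigenfunction. Constant functions and a change of variables give
\begin{equation}\label{scal}
m(\Omega,\tau)\ge\frac{P(\Omega)}{|\Omega|},\qquad m(s\Omega,\tau)=\frac{m(\Omega,s\tau)}s\quad(s>0).
\end{equation}
We may therefore assume $|\Omega|=\omega_N$, in which case $\tau$ is the quantity \eqref{t}.

\begin{rem}[Constants]
Our estimates concern the range $q\ge q_0$, $0<\tau\le\tau_1$. The symbol $o(1)$ denotes a quantity that can be made arbitrarily small, uniformly in all sets and parameters involved, by taking $q_0$ large and $\tau_1>1$ close to $1$. Three constants $M$, $a$, $\eps$, depending only on $N$, are fixed before $q_0$ and $\tau_1$. The positive constants $c_N,C_N$ depend only on $N$. The constant $C$ may also depend on $M$, but not on $a$.
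\end{rem}

\subsection{Nearly spherical sets}
\begin{definiz}
We call $E$ \emph{nearly spherical} with radius $R=1+o(1)$ if
\[
E=\{s\vartheta:\ \vartheta\in\mathbb S^n,\ 0\le s<R+h(\vartheta)\},\qquad |E|=|B_R|,\qquad\int_Ex\,dx=0,
\]
where $\|h\|_{C^1}=o(1)$, $h\in W^{2,k}$ for every $k<\infty$, and the sum $H$ of the principal curvatures of $\de E$ satisfies $|H|\le M$ a.e. On $\de E$, with outer normal $\nu$, we write $h=|x|-R$ and
\[
g=1-\hat x\cdot\nu,\qquad G=\int_{\de E}(g+h^2).
\]
\end{definiz}

\begin{lemma}\label{sel}
Let $M\ge4N$ and let $Z$ be a bounded set of finite perimeter. The functional $P(E)+M|E\triangle Z|$ has a bounded minimizer $E$, and every Lipschitz function $\varphi\ge0$ satisfies
\begin{equation}\label{star}
\int_{\de^*Z}\varphi\ge\int_{\de^*E}\varphi+\int_{E\triangle Z}\big(M\varphi-|\nabla\varphi|\big).
\end{equation}
If $|Z|=\omega_N+o(1)$ and $P(Z)=N\omega_N+o(1)$, then a translate of $E$ is nearly spherical.
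\end{lemma}
\begin{proof}
Intersecting with a ball that contains $Z$ does not increase the functional, so the direct method gives $E$. For $s>0$ let $Y=\{\varphi>s\}$ and compare $E$ with $(Z\cap Y)\cup(E\setminus Y)$. For a.e.\ $s$ we obtain
\[
P(Z;Y)+\Hn\big((E\triangle Z)\cap\{\varphi=s\}\big)\ge P(E;Y)+M|(E\triangle Z)\cap Y|.
\]
Integration in $s$ gives \eqref{star}.

Under the last assumption, \eqref{conc} and $I(|E|)+M|E\triangle Z|\le P(Z)$ give $|E\triangle Z|=o(1)$. By the stability of the isoperimetric inequality \cite{fmp}, after a translation $|E\triangle B_1|=o(1)$. Moreover
\[
P(E)\le P(E')+M|E\triangle E'|\qquad\text{for every }E'.
\]
Sets with this property that converge to $B_1$ in $L^1$ are eventually radial graphs converging to the sphere in $C^{1,\gamma}$, $\gamma<1/2$ (see \cite{cl} and \cite[Chapters 21 and 26]{ma}). The first variation gives $|H|\le M$, and elliptic regularity gives $h\in W^{2,k}$. Finally we move the origin to the barycenter.
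\end{proof}

A nearly spherical set satisfies
\begin{equation}\label{fug}
P(E)-P(B_R)\ge c_NG,\qquad\int_{\de E}\Big(g-\frac{n}{R^2}h^2\Big)\ge c_NG,\qquad\Big|\int_{\de E}h\Big|\le C_NG .
\end{equation}
This is the computation of Fuglede \cite{fu}, which we recall for $R=1$. The constraints on volume and barycenter make the components of $h$ along the spherical harmonics of degree $0$ and $1$ of size $O(\|h\|_{L^2}^2)$. This gives the third inequality, and also $\int|\nabla h|^2\ge(2N-o(1))\int h^2$ on $\mathbb S^n$. The other two inequalities follow because $n<N$, $g=(\frac12+o(1))|\nabla h|^2$, and
\[
P(E)-P(B_1)=\frac12\int_{\mathbb S^n}(|\nabla h|^2-nh^2)+o(1)\|h\|_{H^1}^2 .
\]

We shall also use the Heintze--Karcher bound for normal segments. For $z\in\de E$ let $\ell(z)$ be the largest $t$ such that $z-t\nu(z)$ has distance $t$ from $\de E$. The segments $\{z-t\nu(z):0\le t\le\ell(z)\}$ cover $E$. For a.e.\ $z$ and $t<\ell(z)$, the map $(z,t)\mapsto z-t\nu(z)$ has Jacobian $\prod_i(1-t\kappa_i)$. The factors are nonnegative, so the Jacobian is at most $(1-tH/n)^n$. The map belongs to $W^{1,k}$ with $k>N$, hence the area formula applies \cite{mm} and gives
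\begin{equation}\label{ray}
\int_E\varphi\le\int_{\de E}\int_0^{\ell(z)}\varphi(z-t\nu(z))\,(1+Mt)^n\,dt\,d\Hn(z)\qquad(\varphi\ge0).
\end{equation}
The same holds outside $E$, with $z+t\nu(z)$. Extend $\nu$ to be constant on these segments, so that it is a.e.\ the gradient of the signed distance, and keep the notation $g=1-\hat x\cdot\nu$. If $x=z+t\nu(z)$ with $t>-R$, then $x-(R+t)\nu=z-R\nu$. Therefore
\begin{equation}\label{angle}
g(x)=\frac12|\hat x-\nu|^2\le\frac{2|z-R\nu|^2}{(R+t)^2},\qquad|z-R\nu|^2\le C_N(g+h^2)(z).
\end{equation}

\begin{lemma}\label{par}
If $E$ is nearly spherical, then for a.e.\ $t>0$
\[
\Hn(\{\dist(\cdot,E)=t\})\le(1+CG)\,P(B_{R+t}).
\]
\end{lemma}
\begin{proof}
Let $E_t=\{\dist(\cdot,E)<t\}$ and $|E_t|=|B_{\varrho(t)}|$. The Brunn--Minkowski inequality gives $\varrho(t)\ge R+t$. Write $1=\hat x\cdot\nu+g$ on $\de E_t$. By the divergence theorem, \eqref{angle} and the exterior form of \eqref{ray}, for a.e.\ $t$,
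\[
P(B_\varrho)\varrho'=\Hn(\{\dist(\cdot,E)=t\})\le\int_{E_t}\frac n{|x|}+CG(R+t)^{n-2}\le P(B_\varrho)+CG(R+t)^{n-2}.
\]
Thus $\varrho'\le1+CG(R+t)^{-2}$ and $\varrho\le R+t+CG$. Inserting this in the last display proves the claim.
\end{proof}

\section{The first eigenvalue of balls and spherical shells}\label{s_rad}
A \emph{radial set} is a shell $A_{r,R}=\{r<|x|<R\}$, $r>0$, or a ball $A_{0,R}=B_R$. On a radial set $A$ the first eigenvalue is simple (see \cite[Theorem 3.1]{dnot}), so the positive eigenfunction $u$ depends only on $\sigma=|x|$. With $\mu=m(A,\tau)$, the functions $W=u^p$ and $y=|u'|^{p-2}u'/(|\beta|u^{p-1})$ satisfy
\begin{gather}
y'+\frac n\sigma y+\tau|y|^q=\mu,\qquad W'=q\tau|y|^{q-2}y\,W,\label{ode}\\
y(R)=1,\qquad y(r)=-1\ \text{ if }r>0,\qquad y(0)=0\ \text{ if }r=0.\label{bc}
\end{gather}
It follows that $L(W)=yW'/p$ and
\begin{equation}\label{id}
(\sigma^nWy)'=\sigma^n\big(\mu W+L(W)\big),\qquad(\sigma^nWy')'=n\sigma^{n-2}Wy.
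\end{equation}
The function $y$ has exactly one zero $r_0$. Indeed $y'=\mu$ at every positive zero, and for a ball $y>0$ near the origin, so that $r_0=0$. The second identity in \eqref{id} then shows that $y'>0$. In particular $|y|\le1$ on $[r,R]$. We normalize $W(r_0)=1$, and we continue $y$ and $W$ beyond $[r,R]$ by \eqref{ode} when needed.

Conversely, suppose that a Lipschitz function $y$ satisfies \eqref{bc} and $y'+ny/\sigma+\tau|y|^q\le\mu$. We call it a \emph{barrier}. By \eqref{L},
\[
\int_{\de A}w=\int_A\dive(wy\hat x)\le\int_A(\mu w+L(w)),
\]
so $m(A,\tau)\le\mu$. If $y$ solves \eqref{ode}, then $Q_\mu(A,W)=0$ and $m(A,\tau)=\mu$.

\begin{lemma}\label{basic}
Let $A=A_{r,R}$ and $\tau>0$.
\begin{itemize}
\item[i)] $m(A,\tau)>n/R+\tau$, and $m(A,\tau)\to\max\{P(A)/|A|,\ n/R+\tau\}$ as $q\to\infty$.
\item[ii)] $m(A,\tau)$ is nondecreasing in $\tau$, and $m(A,\tau)-\tau$ is nonincreasing.
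\item[iii)] $m(sA,\tau)<m(A,\tau)$ for $s>1$, and $m(sA,\tau)\le m(A,\tau)/s$ for $s\le1$.
\item[iv)] Let $\mu_0=m(B_R,\tau)$. For each $\mu>\mu_0$ there is a shell with outer radius $R$ and eigenvalue $m=\mu$. The value $W(R)$ depends continuously on $\mu\in[\mu_0,\infty)$.
\end{itemize}
\end{lemma}
\begin{proof}
The first claim in i) is $y'(R)>0$. For the second, let $y_0$ be the increasing solution of $y_0'+ny_0/\sigma=P(A)/|A|$ that satisfies \eqref{bc}. For small $\eta>0$ consider
\[
y=\max\big\{-1+\eta(\sigma-r),\ \min\{(1+\eta)y_0,\ 1-\eta(R-\sigma)\}\big\}.
\]
Where $y=(1+\eta)y_0$, the function $|y|$ stays away from $1$, so $|y|^q\to0$ uniformly. The last branch is active only for $R-\sigma=O(\eta)$, and the first only where $y<0$. Thus, for large $q$, $y$ is a barrier with $\mu=\max\{P(A)/|A|,n/R+\tau\}+O(\eta)$. The lower bound follows from \eqref{scal}.

For ii), use the solution for one value of $\tau$ as a barrier for another. Then iii) follows from \eqref{scal}, ii) and $m>\tau$.

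For iv), solve \eqref{ode} backwards from $y(R)=1$, and let $y_B$ be the solution for the ball. As long as $y\ge0$, we have $y\le y_B$ and $(\sigma^n(y_B-y))'\le-(\mu-\mu_0)\sigma^n$. Since $y_B$ is bounded, $y$ must vanish at some $r_0>0$. Below $r_0$ we have $(\sigma^ny)'\ge(\mu-\tau)\sigma^n$ while $|y|\le1$, so $y$ reaches $-1$ at some $r>0$. Finally, $\log W(R)=q\tau\int_{r_0}^Ry^{q-1}$ is continuous in $\mu$ by dominated convergence.
\end{proof}

Let $A^r=A_{r,(1+r^N)^{1/N}}$, $r\ge0$, be the radial sets of volume $\omega_N$. The function $r\mapsto m(A^r,\tau)$ is a supremum of continuous functions, and it diverges as $r\to\infty$ by \eqref{scal}. Hence
\[
m_*=m_*(\tau)=\min_{r\ge0}m(A^r,\tau)
\]
is attained. By \eqref{scal} and Lemma \ref{basic} i), ii),
\begin{equation}\label{size}
m_*=N+o(1),\qquad m(B_R,\tau)=N+o(1)\quad\text{if }R=1+o(1).
\end{equation}
Dilating a radial set $A$ to volume $\omega_N$ and using Lemma \ref{basic} iii), we find
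\begin{equation}\label{dil}
m(A,\tau)\le m_*\quad\Longrightarrow\quad0\le m_*-m(A,\tau)\le C_N(|A|-\omega_N).
\end{equation}

A \emph{model} is a radial set $A_{r,R}$ with $R=1+o(1)$ and $\mu=m(A_{r,R},\tau)\le N+o(1)$. By \eqref{scal}, a model has $\mu=N+o(1)$ and $r=o(1)$. We split $W-1$ into an outer and an inner profile, and we introduce a parameter $\zeta$ that measures the weight of the outer one:
\[
U=(W-1)\chi_{\{\sigma\ge r_0\}},\qquad V=(W-1)\chi_{\{r\le\sigma\le r_0\}},\qquad\zeta=\frac{W(R)}q .
\]
We also set $f=\mu U+yU'/p$ and $\tilde f=\mu V+yV'/p$. Both are nonnegative, and they vanish where $U$, respectively $V$, vanishes.

\begin{lemma}\label{prof}
For every model the following estimates hold.
\begin{itemize}
\item[i)] For $r_0\le\sigma\le R+1/q$ we have $U\le4U'/q$, $\ f\le C_NU'$ and $W'\le C_NqW$.
\item[ii)] For $0\le\sigma\le3/4$ we have $f(\sigma)\le o(1)\sigma^2$.
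\item[iii)] For $|\sigma-R|\le1/q$ we have $0<Wy'\le C_N(1+\zeta)$.
\item[iv)] If $r>0$, then $0\le V\le C_Nr$ and $\int_r^\infty\tilde f(\sigma)(\sigma/r)^n\,d\sigma\le C_Nr$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\sigma\ge r_0$, equation \eqref{ode} gives $y'\le\mu$ and $y\le\mu\sigma/N$. Hence $R-r_0\ge1/\mu$ and $y'+\tau y^q\ge\mu/N\ge1/2$. It follows that
\[
(\tau y^qW)'=W'(y'+\tau y^q)\ge W'/2,
\]
so $U\le2\tau y^qW=2yU'/q$. Since $y\le1+\mu/q$ for $\sigma\le R+1/q$, we obtain i). The bound $y\le1.1\,\sigma$ gives $f\le C_Nq(1.1\,\sigma)^{q-1}$ on $[0,3/4]$, which proves ii). Integrating the second identity in \eqref{id} from $r_0$ gives $\sigma^nWy'\le C_N+C_N\int_0^\sigma U$, and iii) follows from i).

On $[r,r_0]$ we have $(\sigma^ny)'\ge0$. Thus $|y|\le r/\sigma$ and $|W'|\le2q(r/\sigma)^{q-1}W$. Consequently $V\le C_Nr(r/\sigma)^{q-2}$ and $\tilde f\le C_Nq(r/\sigma)^{q-2}$, which gives iv).
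\end{proof}

\section{Test functions}\label{s_test}

\subsection{The outer boundary}
Let $E$ be nearly spherical with radius $R$, and fix a model with the same outer radius. With $d=\dist(\cdot,\R^N\setminus E)$ and $\theta=a/q$, define the Lipschitz functions
\[
\rho(x)=\begin{cases}(1-\theta)(R-d(x))+\theta|x|,&x\in E,\\ R+\theta h(\hat x),&x\notin E,\end{cases}
\qquad w_1=1+U(\rho).
\]
We have $d\le R$, and $\big||x|+d-R\big|\le\|h\|_\infty$ in $E$. Hence $0\le\rho\le R+o(1)/q$, and $\rho\ge R-2/q$ on $\{d\le1/q\}$. Also $|\nabla\rho|\le1$ in $E$ and $|\nabla\rho|=o(1)/q$ outside $E$. Lemma \ref{prof} i) then yields
\begin{equation}\label{w1}
w_1\ge c_Nq\zeta\ \text{ on }\{d\le1/q\},\qquad|\nabla w_1|+L(w_1)\le o(1)w_1\ \text{ outside }E.
\end{equation}

\begin{prop}\label{outer}
If $a$ is large enough, depending only on $N$ and $M$, then
\[
Q_\mu(E,w_1)\ge c_NG-\mu|B_{r_0}|,\qquad\int_Ew_1\le C_N(1+\zeta).
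\]
\end{prop}
\begin{proof}
On an interior normal segment $x=z-t\nu(z)$ we have
\begin{equation}\label{speed}
\frac{d\rho}{dt}=-(1-\theta g(x))\le-\frac12 .
\end{equation}
By Lemma \ref{prof} i), $U(\rho)\le C_Nq\zeta e^{-qt/8}$ on the segment. The second claim follows from \eqref{ray}, with a constant independent of $M$ once $q$ is large.

For the first claim, let $F(\sigma)=\int_0^\sigma f$. For $|\sigma-R|\le\theta\|h\|_\infty$, Lemma \ref{prof} i) gives
\begin{equation}\label{F}
F(\sigma)\le C_Nq\zeta,\qquad F(\sigma)=F(R)+o(1)q\zeta,\qquad\int_0^\sigma f(t)(\sigma-t)\,dt\le C_N\zeta .
\end{equation}

\textbf{Step 1: a vector field.} Set
\[
\psi(\sigma,s)=\int_0^sf(\sigma-t)\Big(1-\frac ts\Big)^ndt .
\]
Then $(\de_\sigma+\de_s)(s^n\psi)=s^nf(\sigma)$ and $\de_s(s^n\psi)\ge0$, so $\de_\sigma\psi\le f(\sigma)$. In $E$ we have $\hat x\cdot\nabla\rho=1-(1-\theta)g$. Therefore the Lipschitz field $\psi(\rho,|x|)\hat x$ satisfies
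\[
\dive\big(\psi(\rho,|x|)\hat x\big)=f(\rho)-(1-\theta)g\,\de_\sigma\psi\ge f(\rho)-(1-\theta)gf(\rho).
\]
Moreover $\mu w_1+L(w_1)\le\mu+f(\rho)$, because $|\nabla\rho|\le1$. On $\de E$ write $\sigma=R+\theta h$ and $s=R+h$. The divergence theorem gives
\begin{equation}\label{step1}
Q_\mu(E,w_1)+\mu|B_R|\ge\int_{\de E}\big(W(\sigma)-\psi(\sigma,s)\big)+\int_{\de E}g\,\psi(\sigma,s)-(1-\theta)\int_Egf(\rho).
\end{equation}

\textbf{Step 2: the terms containing $g$.} By \eqref{F}, $\psi(\sigma,s)\ge F(\sigma)-C_N\zeta$ on $\de E$. We estimate the last integral in \eqref{step1} by \eqref{ray}.

Consider first the part $t\le1/2$ of the segment $x=z-t\nu(z)$. There $g=|x^\perp|^2/(|x|^2(1+\hat x\cdot\nu))$, where the component $x^\perp$ orthogonal to $\nu$ is constant. Hence $g(x)\le(1+C_Nt)g(z)=o(1)$. We change variable from $t$ to $\rho$ by \eqref{speed}, noting that $t\le2(\sigma-\rho)$. This gives
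\[
(1-\theta)\int_0^{\min\{\ell(z),1/2\}}gf(\rho)(1+Mt)^n\,dt\le g(z)\big[(1-\theta+o(1)\theta)F(\sigma)+C\zeta\big].
\]
For $1/2\le t\le\ell(z)$ we have $\rho\le R-t+|z-R\nu|\le3/4$. Lemma \ref{prof} ii), \eqref{angle} and $g\le2$ then give $gf(\rho)\le o(1)|z-R\nu|^2$. Altogether,
\begin{equation}\label{step2}
\int_{\de E}g\,\psi(\sigma,s)-(1-\theta)\int_Egf(\rho)\ge\theta F(R)\int_{\de E}g-(C\zeta+o(1))G .
\end{equation}

\textbf{Step 3: the remaining boundary term.} By the first identity in \eqref{id},
\[
b(\sigma):=W(\sigma)-\psi(\sigma,\sigma)=W(1-y)+y_0,\qquad y_0(\sigma)=\mu\,\frac{\sigma^N-r_0^N}{N\sigma^n}.
\]
Equation \eqref{ode} gives $y_0\ge y$. Consequently
\begin{equation}\label{bR}
1\le b(R)\le C_N,\quad b(R)P(B_R)=\mu(|B_R|-|B_{r_0}|),\quad F(R)\ge\psi(R,R)\ge q\zeta-C_N .
\end{equation}
We have $b'=W'(1-y)-Wy'+y_0'$. Lemma \ref{prof} i), iii) and \eqref{id} show that, for $|\sigma-R|\le1/q$,
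\[
|b'(R)|\le C_N(1+\zeta),\qquad|b'(\sigma)-b'(R)|\le C_Nq(1+\zeta)|\sigma-R|.
\]
Since $q\theta^2=o(1)$, it follows that
\[
b(R+\theta h)\ge b(R)+\theta b'(R)h-o(1)(1+\zeta)h^2 .
\]
Next we expand $\psi$ in $s$, using $s-\sigma=(1-\theta)h$. The function
\[
k(\sigma):=\de_s\psi(\sigma,\sigma)=n\sigma^{-N}\int_0^\sigma f(t)t^{n-1}(\sigma-t)\,dt
\]
satisfies $0\le k(R)\le C_N\zeta$ and $k'(\sigma)\le n\sigma^{-2}F(\sigma)$. Moreover $|\de_s^2\psi|\le C_N\zeta+o(1)$ by \eqref{F}. (For $n=1$ this derivative contains the term $f(\sigma-s)/s^2$, which is $o(1)$ by Lemma \ref{prof} ii).) Hence
\[
\psi(\sigma,s)\le\psi(\sigma,\sigma)+(1-\theta)k(R)h+\Big(\theta F(R)\frac n{R^2}+C_N\zeta+o(1)\Big)h^2 .
\]
We integrate over $\de E$ and bound the terms linear in $h$ by \eqref{fug}:
\begin{equation}\label{step3}
\int_{\de E}\big(W(\sigma)-\psi(\sigma,s)\big)\ge b(R)P(E)-\theta F(R)\frac n{R^2}\int_{\de E}h^2-(C_N\zeta+o(1))G .
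\end{equation}

\textbf{Conclusion.} Combining \eqref{step1}--\eqref{step3} and \eqref{fug}, we obtain
\[
\begin{aligned}
Q_\mu(E,w_1)+\mu|B_{r_0}|&\ge P(E)-P(B_R)+\theta F(R)\int_{\de E}\Big(g-\frac n{R^2}h^2\Big)-(C\zeta+o(1))G\\
&\ge\big(c_N+c_Na\zeta-C\zeta-o(1)\big)G .
\end{aligned}
\]
It suffices to take $a\ge C/c_N$.
\end{proof}

\subsection{The hole}
For a bounded set $K$ of finite perimeter and a Lipschitz function $w\ge1$, put
\[
S(K,w)=\int_{\de^*K}w-\int_{\R^N\setminus K}\big(\mu(w-1)+L(w)\big).
\]
For a model with $r>0$, the first identity in \eqref{id} gives
\begin{equation}\label{S0}
S_0:=S(B_r,1+V)=\mu(|B_{r_0}|-|B_r|).
\end{equation}

\begin{prop}\label{inner}
Fix a model with $r>0$. Given $K$, set $D=P(K)-I(|K|)$ and $T=I(|K|)-P(B_r)$. There is a Lipschitz function $w_2$ with $1\le w_2\le2$ such that
\[
S(K,w_2)-S_0\ge\frac D2+\min\Big\{\frac T2,\,2T\Big\}.
\]
If $K$ is a ball of radius $r$ and centre $z$, then $w_2(x)=1+V(|x-z|)$ outside $K$.
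\end{prop}
\begin{proof}
Since $P(K)-P(B_r)=D+T$ and $r=o(1)$, it is enough to prove
\begin{equation}\label{goal}
S(K,w_2)-P(K)\ge S_0-P(B_r)-C_N\sqrt r\,(D+|T|).
\end{equation}
By Lemma \ref{prof} iv), $|S_0-P(B_r)|\le C_NrP(B_r)$. Hence $w_2=1$ works when $D+|T|\ge\sqrt r\,P(B_r)$.

Otherwise we apply Lemma \ref{sel}, with the constant $4N$, to $K/r$, and we scale back. We get a set $E'$ such that a translate of $E'/r$ is nearly spherical and
\[
|K\triangle E'|\le\frac r{4N}\big(P(K)-P(E')\big).
\]
By \eqref{conc}, $|I(|K|)-I(|E'|)|\le\frac12(P(K)-P(E'))$. Therefore
\begin{equation}\label{D}
P(E')-I(|E'|)+\tfrac12\big(P(K)-P(E')\big)\le D,\qquad|I(|E'|)-P(B_r)|\le D+|T|.
\end{equation}
Let $w_2=1+V(r+\dist(\cdot,E'))$. We use \eqref{star} with $\varphi=w_2-1$, the inequality \eqref{L} on $K\setminus E'$, and the fact that $w_2$ is constant on $E'$. This gives
\[
S(K,w_2)-P(K)\ge S(E',w_2)-P(E')-C_N|K\triangle E'|,
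\]
and $|K\triangle E'|\le rD$. By the coarea formula,
\[
S(E',w_2)-P(E')=V(r)P(E')-\int_0^\infty\tilde f(r+t)\,\Hn(\{\dist(\cdot,E')=t\})\,dt .
\]
For $E'=B_r$ the right-hand side equals $S_0-P(B_r)$. In general, put $\eta=(D+|T|)/P(B_r)$. By Lemma \ref{par}, \eqref{fug} and \eqref{D},
\[
P(E')\ge(1-\eta)P(B_r),\qquad\Hn(\{\dist(\cdot,E')=t\})\le(1+C_N\eta)P(B_{r+t}).
\]
Lemma \ref{prof} iv) now gives \eqref{goal}. If $D=T=0$, then \eqref{D} forces $E'=K$, which proves the last assertion.
\end{proof}

\section{An isoperimetric inequality for $\lambda(\Omega,p,\beta)$}\label{s_iso}

\begin{theorem}\label{radial}
There exist $q_0$ and $\tau_1>1$, depending only on $N$, with the following property. If $q\ge q_0$, $0<\tau\le\tau_1$ and $|\Omega|=\omega_N$, then
\[
m(\Omega,\tau)\ge m_*(\tau),
\]
and equality holds only if $\Omega$ is a translate of a radial set. A shell can give equality only if $\tau\ge1-o(1)$.
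\end{theorem}
\begin{proof}
Assume $m(\Omega,\tau)\le m_*$, so that $Q_{m_*}(\Omega,w)\le0$ for every $w$. We must show that $\Omega$ is radial up to a translation.

By \eqref{scal} and \eqref{size}, $P(\Omega)=N\omega_N+o(1)$. Let $E$ be given by Lemma \ref{sel} with $Z=\Omega$ and with $M=M(N)$ large. After a translation, $E$ is nearly spherical with some radius $R$. Put $K=E\setminus\Omega$, and note that $|K|\ge|B_R|-\omega_N$. By \eqref{size}, $B_R$ is a model. Denote its parameters $\mu,\zeta$ by $\mu_0,\zeta_0$. We distinguish two cases.

\medskip
\textbf{Case 1: $\mu_0\ge m_*$ or $\zeta_0\le1$.} Construct $w_1$ from the model $B_R$. We apply \eqref{star} with $\varphi=w_1$, and use \eqref{L} on $K$ and \eqref{w1} on $\Omega\setminus E$:
\[
Q_{m_*}(\Omega,w_1)\ge Q_{m_*}(E,w_1)+\frac M2|E\triangle\Omega|.
\]
By Proposition \ref{outer} and \eqref{dil},
\[
Q_{m_*}(E,w_1)\ge c_NG-C_N(m_*-\mu_0)_+(1+\zeta_0)\ge c_NG-C_N|K|.
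\]
For $M\ge4C_N$ we conclude that $G=|E\triangle\Omega|=0$. Thus $\Omega$ is a ball.

\medskip
\textbf{Case 2: $\mu_0<m_*$ and $\zeta_0>1$.} For the model $B_R$, Lemma \ref{prof} iii) gives
\[
\frac1R-\tau\le\mu_0-\frac nR-\tau=y'(R)\le\frac{C_N}q .
\]
So this case occurs only if $\tau\ge1-o(1)$, which proves the last assertion of the theorem.

\smallskip
\emph{Choice of the model.} By \eqref{dil} we can write $|B_R|-\omega_N=|B_\varrho|$ with $0<\varrho=o(1)$. Let $\eps=\eps(N)>0$ be small. Consider the models $A_{r,R}$ of Lemma \ref{basic} iv), for $\mu\in[\mu_0,m_*]$. Take the least $\mu$ for which $\zeta\le\eps/\varrho$, or $\mu=m_*$ if there is none. By continuity,
\begin{equation}\label{choice}
\zeta\ge1,\qquad\zeta\le\eps/\varrho\ \text{ if }\mu<m_*,\qquad\zeta\ge\eps/\varrho\ \text{ if }r>0 .
\end{equation}
By \eqref{dil},
\begin{equation}\label{X}
X:=|A_{r,R}|-\omega_N=|B_\varrho|-|B_r|\ge0,\qquad m_*-\mu\le C_NX .
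\end{equation}

\emph{Separation of the hole.} Let $v=|K\cap\{d<1/q\}|$. By the coarea formula there is $t_1\in(0,1/q)$ such that
\[
\Hn(K\cap\{d=t_1\})\le qv,\qquad\Hn(\de\Omega\cap\{d=t_1\})=0 .
\]
The set $K'=K\cap\{d>t_1\}$ has finite perimeter and $|K'|\ge|B_\varrho|-v$. Construct $w_1$ from the chosen model. If $r>0$, let $w_2$ be given by Proposition \ref{inner} for $K'$. If $r=0$, put $w_2=1$ and $S_0=0$. Our test function is
\[
w=\max\{w_1,w_2\}.
\]

Set $\varphi=(w_1-3)_+$. Then $w\ge\varphi+w_2$ everywhere. On $\{d\le1/q\}$, by \eqref{w1}, we have $w=w_1=\varphi+3$ and $\varphi\ge w_1/2$. Comparing the minimizer $E$ with $\Omega\cup K'$ gives
\[
P(E)\le P(\Omega\cup K')\le\Hn(\de\Omega\cap\{d\le t_1\})+qv .
\]
Since $w_2\le2$, we also have
\[
\int_{\de^*K'}w_2\le\int_{\de\Omega\cap\{d>t_1\}}w_2+2qv .
\]
These two bounds and \eqref{star} yield
\begin{equation}\label{bdry}
\int_{\de\Omega}w\ge\int_{\de E}w_1+\int_{\de^*K'}w_2+\int_{E\triangle\Omega}(M\varphi-|\nabla\varphi|)-5qv .
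\end{equation}
For the volume terms we use
\begin{equation}\label{bulk}
\mu w+L(w)\le\big[\mu w_1+L(w_1)\big]+\big[\mu(w_2-1)+L(w_2)\big]\quad\text{a.e.}
\end{equation}
The integral of the first bracket over $\Omega$ is $\int_E-\int_K+\int_{\Omega\setminus E}$. The integral of the second is at most its integral over $\R^N\setminus K'$. On $K$ we have
\[
\mu w_1+L(w_1)-|\nabla\varphi|\ge\mu .
\]
This is clear where $w_1\le3$, and elsewhere it follows from \eqref{L}, because $3(\mu-\tau)\ge\mu$. Using \eqref{w1} on $K\cap\{d<1/q\}$ and on $\Omega\setminus E$, we deduce from \eqref{bdry} and \eqref{bulk} that
\[
\begin{aligned}
Q_\mu(\Omega,w)\ge{}&Q_\mu(E,w_1)+\mu|K|+S(K',w_2)\\
&+(c_NM\zeta-5)qv+\Big(\frac M2-N-1\Big)\int_{\Omega\setminus E}w_1 .
\end{aligned}
\]
Proposition \ref{outer}, \eqref{S0} and $|K|\ge|B_r|$ give
\[
Q_\mu(E,w_1)+\mu|K|\ge c_NG-S_0,\qquad\int_\Omega w\le C_N\zeta+\int_{\Omega\setminus E}w_1 .
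\]
Recall that $\zeta\ge1$ and $m_*-\mu=o(1)$. For $M=M(N)$ large we arrive at
\begin{equation}\label{final}
0\ge Q_{m_*}(\Omega,w)\ge c_NG+|\Omega\setminus E|+S(K',w_2)-S_0+q\zeta v-C_N\zeta(m_*-\mu).
\end{equation}

\emph{Conclusion.} Suppose first that $r=0$. Then $\mu=\mu_0<m_*$, $\zeta\le\eps/\varrho$ and $X=|B_\varrho|>0$. By \eqref{conc},
\[
S(K',w_2)=P(K')\ge\frac N\varrho(X-v)_+ .
\]
By \eqref{X}, the right-hand side of \eqref{final} is at least $(\min\{N/\eps,q\}-C_N)\zeta X$. This is positive for small $\eps$ and large $q$, a contradiction.

Hence $r>0$. Let $D,T$ be the quantities of Proposition \ref{inner} for $K'$. By \eqref{conc}, $T\ge(nX-Nv)/\varrho$, so
\[
S(K',w_2)-S_0\ge\frac D2+\frac{nX}{2\varrho}-\frac{2Nv}\varrho .
\]
By \eqref{choice} and \eqref{X}, for small $\eps$ and then large $q$,
\[
C_N\zeta(m_*-\mu)\le\frac X{4\varrho},\qquad q\zeta\ge\frac{4N}\varrho .
\]
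Thus \eqref{final} becomes
\[
0\ge Q_{m_*}(\Omega,w)\ge c_NG+|\Omega\setminus E|+\frac D2+\frac X{4\varrho}+\frac{q\zeta v}2,
\]
and all these terms vanish. It follows that $E=B_R$ and $\Omega=B_R\setminus K'$ a.e., where $K'$ is a ball of radius $r$ with some centre $z$. Moreover $w^{1/p}$ is a first eigenfunction of $\Omega$, and
\[
w(x)=1+\max\{U(|x|),V(|x-z|)\}\quad\text{in }\Omega .
\]
If $z\ne0$, then $w=1$ on the nonempty open set $\{|x|<r_0<|x-z|\}\subset\Omega$. This is incompatible with the eigenvalue equation, since $\lambda\ne0$. Therefore $z=0$ and $\Omega=A_{r,R}$.
\end{proof}

\section{The critical parameter}\label{s_crit}
It remains to compare the ball with the shells. The key point is that, once a shell ties with the ball, the ball is never optimal again.

\begin{theorem}\label{main}
Let $N\ge2$. There exist $p_0>1$, $\tau_1>1$ and, for $1<p<p_0$, a number $\tau_*=\tau_*(N,p)\in(0,\tau_1)$ with
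\[
\lim_{p\to1^+}\tau_*(N,p)=1,
\]
such that the following holds. Let $\beta<0$, $R^\#>0$ and $t=(p-1)|\beta|^{1/(p-1)}R^\#$. Consider the maximization of $\lambda(\cdot,p,\beta)$ among bounded Lipschitz open sets of volume $|B_{R^\#}|$.
\begin{itemize}
\item[i)] If $t<\tau_*$, the maximizers are exactly the balls.
\item[ii)] If $t=\tau_*$, the balls and at least one spherical shell are maximizers, and every maximizer is a ball or a spherical shell.
\item[iii)] If $\tau_*<t\le\tau_1$, maximizers exist and all of them are spherical shells.
\item[iv)] For every $t>\tau_*$, some spherical shell has a strictly larger eigenvalue than the ball.
\end{itemize}
\end{theorem}
\begin{proof}
By scaling we take $R^\#=1$ and $t=\tau$. Define
\[
\mathcal S=\{\tau>0:\ m(A^r,\tau)\le m(B_1,\tau)\text{ for some }r>0\},\qquad\tau_*=\inf\mathcal S .
\]

\textbf{Step 1: $\tau_*\to1$.} If $\tau\in\mathcal S$, then some shell attains $m_*(\tau)$. Theorem \ref{radial} gives $\tau_*\ge1-o(1)$.

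Conversely, fix $\tau_2>1$, and choose $r>0$ so small that $P(A^r)/\omega_N<n+\tau_2$. By Lemma \ref{basic} i), $m(A^r,\tau_2)<n+\tau_2$ for large $q$. Lemma \ref{basic} i), ii) then give
\begin{equation}\label{large}
m(A^r,\tau)<n+\tau<m(B_1,\tau)\qquad\text{for all }\tau\ge\tau_2 .
\end{equation}
Hence $\tau_*\to1$. We choose $p_0$ so that \eqref{large} holds with $\tau_2=(1+\tau_1)/2$.

\medskip
\textbf{Step 2: $\tau_*\in\mathcal S$.} Let $W$ be the profile of $B_1$ and $\mu=m(B_1,\tau)$, so that $1\le W\le e^{q\tau}$. Testing $A^r=A_{r,R}$ with $W(|x|/R)$ gives
\[
Q_\mu\big(A^r,W(|x|/R)\big)\ge P(B_r)-\mu e^{q\tau}|B_r|,
\]
which is positive for small $r>0$. Together with \eqref{scal}, this shows that, for fixed $p$ and $\tau\le\tau_1$, the radii in the definition of $\mathcal S$ lie in a compact subset of $(0,\infty)$. The eigenvalue $m(A^r,\tau)$ is lower semicontinuous in $r$ and $1$-Lipschitz in $\tau$, so $\tau_*\in\mathcal S$. No shell is strictly better than the ball at $\tau_*$, since it would remain so for slightly smaller $\tau$.

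\medskip
\textbf{Step 3: a shell is strictly better for every $\tau\in(\tau_*,\tau_1]$.} By Step 2 there is a shell $A$ of volume $\omega_N$ with $m(A,\tau_*)=m(B_1,\tau_*)=:\mu_*$. Let $y_A,y_B$ be the corresponding solutions of \eqref{ode}. For $b\ge1$ with $\tau_*b^q<\mu_*$, put
\[
A(b)=\{|y_A|<b\},\qquad B(b)=\{y_B<b\}.
\]
The functions $y_A,y_B$ are increasing, and $(\sigma^ny)'\ge(\mu_*-\tau_*b^q)\sigma^n$ while $|y|\le b$. Hence $A(b)$ is a shell and $B(b)$ is a ball, of radius $R(b)$ say. The functions $y_A/b$ and $y_B/b$ solve \eqref{ode} with parameters $\tau_*b^{q-1}$ and $\mu_*/b$. After dilation by $1/R(b)$, we therefore obtain a shell that has the same eigenvalue as $B_1$ at the parameter
\[
\tau(b)=\tau_*b^{q-1}R(b).
\]
This function increases continuously from $\tau_*$ to $+\infty$, since $R(b)>nb/(\mu_*-\tau_*b^q)$ by Lemma \ref{basic} i).

We claim that $|A(b)|-|B(b)|$ has negative derivative at each of its zeros with $\tau(b)\le\tau_1$. At such a zero, let $A_{r,R}$ be the dilated shell, so that $R^N-r^N=1$. Let $y$ be its solution of \eqref{ode}, and let $\mu=m(B_1,\tau(b))$. The derivative is a positive multiple of
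\[
J=\frac{R^n}{y'(R)}+\frac{r^n}{y'(r)}-\frac1\delta,\qquad\delta=\mu-n-\tau(b)>0 .
\]
By \eqref{size} and Step 1, $\delta=o(1)$. By \eqref{scal}, $R=1+o(1)$. Equation \eqref{ode} gives $y'(R)=\delta+n(R-1)/R=o(1)$ and $y'(r)\ge n/r$. Therefore
\[
J\le\frac{R^N-1}n-\frac{n(R-1)/R-\delta(R^n-1)}{\delta\,y'(R)}\le(R-1)\Big(C_N-\frac1{2\delta\,y'(R)}\Big)<0,
\]
after increasing $q_0$ and decreasing $\tau_1$ if necessary. This proves the claim.

Since $|A(1)|=|B(1)|$, it follows that $|A(b)|<|B(b)|$ whenever $\tau_*<\tau(b)\le\tau_1$. By Lemma \ref{basic} iii), enlarging the dilated shell to volume $\omega_N$ makes it strictly better than the ball.

\medskip
Step 3 and \eqref{large} prove iv). Statements i)--iii) now follow from Theorem \ref{radial}, the definition of $\tau_*$, and Steps 2 and 3.
\end{proof}

In terms of $\beta$, the result takes the following form.

\begin{cor}\label{cor}
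Let $1<p<p_0$ and $R^\#>0$. Inequality \eqref{rfk} holds for all $\Omega$ of volume $|B_{R^\#}|$ if and only if $\beta_*\le\beta<0$, where
\[
\beta_*=-\Big(\frac{\tau_*}{(p-1)R^\#}\Big)^{p-1}=-1-(p-1)\log\frac1{(p-1)R^\#}+o(p-1)\quad\text{as }p\to1^+ .
\]
In particular, if $(p-1)R^\#<\tau_*$, the balls are the only maximizers for every $\beta\in[-1,0)$.
\end{cor}

Letting $p\to1^+$ and using the convergence of the eigenvalues proved in \cite[Corollary 4.1]{dnot}, one obtains \eqref{limit}.

\begin{rem}\label{open}
One expects the maximizers to be balls or shells for all $p>1$ and all $\beta<0$. We have not proved this. For $t>\tau_1$ we only know that the ball is not optimal. In that range the constant test function no longer forces a competitor to be close to a ball, which is the starting point of the proof of Theorem \ref{radial}. The constants $p_0$ and $\tau_1$ are not explicit, because Lemma \ref{sel} relies on a compactness argument.
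\end{rem}

\end{document}
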